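\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ra}{\rightarrow}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Kulikov models of K3 surfaces and local monodromy}
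\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Degenerations of complex K3 surfaces have been well understood since the work of Kulikov \cite{Kul} and Persson--Pinkham \cite{PP}. After a suitable ramified base change:
\begin{itemize}
\item the monodromy is unipotent;
\item there is a semistable model with trivial canonical class, called a {\em Kulikov model};
\item the monodromy governs the combinatorics of its special fiber \cite{FS}.
\end{itemize}
In arithmetic problems the ground field is fixed, which leads to:

\begin{ques}
Which K3 surfaces over $\bC((t))$ have a Kulikov model over $\bC[[t]]$ itself?
\end{ques}

We give a direct proof of the following answer.

\begin{theo}\label{theo:main}
For a K3 surface $X$ over $\bC((t))$, these conditions are equivalent:
\begin{itemize}
\item the monodromy on $H^2$ is unipotent;
\item $X$ has a Kulikov model over $\bC[[t]]$.
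\end{itemize}
When they hold, every minimal model of $X$ has a small resolution that is a Kulikov model.
\end{theo}

The equivalence is the theorem of Hassett and Tschinkel \cite[Appendix]{HT}, who trace it to unpublished correspondence of Friedman, Morrison, and Scattone. They take a Kulikov model over an extension and put it into a normal form according to its type. They then build a polarized candidate for the descended special fiber, and recover the family using toroidal compactifications of the period space and the Torelli theorem. We know of no other proof in the literature. The constructions by minimal model theory in \cite{KLSV}, \cite[App.~A]{Odaka}, and \cite{GJ} either allow a base change or start from a semistable model.

Our argument needs neither semistable reduction nor the Kulikov--Persson--Pinkham theorem, which it recovers. It uses no Torelli theorem, no period space, and no division into Types I, II, and III. It relies instead on standard facts about terminal threefolds and Milnor fibers. We take any minimal model, make it analytically $\bQ$-factorial, and check that the result is already a Kulikov model:
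\begin{enumerate}
\item The eigenvalue attached to the two-form is $1$, so the components of the special fiber have a common multiplicity $m$.
\item If $m=1$ then all local monodromies are unipotent, and this forces normal crossings.
\item If $m>1$ then the Lefschetz number of the monodromy is concentrated at a few points, which cannot supply the required total of $24$.
\end{enumerate}

Several ideas are borrowed. The first step rests on a theorem of Halle and Nicaise \cite{HN}. Passing to a $\bQ$-factorialization to gain Poincar\'e duality is a device of Koll\'ar \cite[\S 4]{Flops}. A'Campo's formula is used to produce sections in \cite[\S 4]{HT}. The last step imitates the classical count of fixed points of a symplectic automorphism of a K3 surface; see \cite[\S 1]{Mukai}.

Section~\ref{sect:gen} collects background and carries out the first step. Section~\ref{sect:milnor} contains three local lemmas, which give the other two steps for families over a curve in Section~\ref{sect:geom}. We return to $\bC((t))$ in Section~\ref{sect:formal}. The Appendix treats derived equivalence, and includes a short proof of the derived invariance of the index, another result of \cite{HT}.

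\section{Generalities on minimal models}\label{sect:gen}

\subsection{Definitions}
Put $R=\bC[[t]]$ and $F=\bC((t))$. Let $X$ be a K3 surface over $F$ with monodromy operator $T$. A {\em model} of $X$ is a flat proper algebraic space $\cX$ over $R$ with generic fiber $X$; its special fiber is $\cX_0$. It is a {\em Kulikov model} if it is regular, $K_{\cX}\sim 0$, and $\cX_0$ is reduced with normal crossings. As in \cite{HT}, components of $\cX_0$ may cross themselves.

We follow \cite{KM} for singularities of pairs. A {\em minimal model} is a projective model with terminal singularities and nef canonical class. One is obtained by running the minimal model program for threefolds over $R$ \cite[Th.~G]{BMP} on a regular projective model. The generic fiber is unchanged, since $K_X\sim 0$.

\subsection{Terminal singularities}
We use the following facts about a complex terminal threefold $\cX$.
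\begin{enumerate}
\item[(T1)] Its singularities are isolated, and their index-one covers are smooth or isolated hypersurface singularities \cite[\S 3]{Reid}. Where $K_{\cX}$ is Cartier, so is every $\bQ$-Cartier Weil divisor \cite[5.1]{Kaw}.
\item[(T2)] There is a small proper modification of $\cX$ all of whose germs are analytically $\bQ$-factorial. To get it, apply \cite[Cor.~$4.5'$]{Kaw} repeatedly at singular points. The process stops because the number of exceptional curves over a point is bounded by the rank of its local class group.
\item[(T3)] The link of an analytically $\bQ$-factorial point is a rational homology sphere \cite[Lem.~4.2]{Flops}.
\item[(T4)] Each non-Gorenstein point has a {\em basket} of cyclic quotient singularities $Q$, with indices $r_Q$. If the point has prime index $p$, its basket consists of $n\ge 1$ points of index $p$, and $n=1$ exactly when the index-one cover is smooth \cite[\S 6]{Reid}.
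\item[(T5)] Let $\cX$ be compact and Moishezon. Let $D$ be an effective Weil divisor such that $K_{\cX}+D$ is Cartier and both $K_{\cX}$ and $D$ are numerically trivial on $D$. Then, summing over all baskets,
$$12\chi(\cO_D)=D\cdot c_2(\cX)+\sum_Q\Big(r_Q-\frac1{r_Q}\Big).$$
\end{enumerate}
The last formula is Reid's Riemann--Roch theorem \cite[Th.~10.2]{Reid} for $\cO_{\cX}(-D)$, a sheaf locally isomorphic to $\omega_{\cX}$. It is stated there for projective threefolds. Its proof applies Riemann--Roch on a resolution, which in our case can be taken projective, and adds corrections depending only on the analytic germs of the singularities.

\subsection{The special fiber}
Let $\omega$ be a nonzero two-form on $X$. Let $\cX'$ be a regular projective model whose special fiber $\sum N_iE_i$ has simple normal crossings support. Regard $\omega$ as a rational section of $\omega_{\cX'/R}$ and set
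$$\mu=\min_i\frac{\ord_{E_i}(\omega)+1}{N_i}.$$
Then $e^{-2\pi\sqrt{-1}\mu}$ is an eigenvalue of $T$. This is \cite[Th.~3.3.3]{HN}, which holds for all smooth proper varieties with trivial canonical bundle.

\begin{prop}\label{prop:lc}
Suppose $T$ is unipotent and $\cX$ is a minimal model, with reduced special fiber $D$. Then $\cX_0=mD$ for an integer $m$, the pair $(\cX,D)$ is log canonical, and $K_{\cX}+D\sim 0$.
\end{prop}
\begin{proof}
Choose the smallest $c\in\bQ$ for which $E=c\cX_0-\dv(\omega)$ is effective. Its support is a proper subset of the connected fiber. If $E\neq0$, some curve in the fiber meets $E$ without lying in it, which is impossible as $-E$ is nef. Thus $\dv(\omega)=c\cX_0$.

Take $\cX'$ to be a resolution of $\cX$, with discrepancies $a_i$. Then $\ord_{E_i}(\omega)=a_i+cN_i$. Hence $\mu=c+\lambda$, where $\lambda=\min_i(a_i+1)/N_i>0$ is the log canonical threshold of $\cX_0$. Since $T$ is unipotent, $\mu$ is an integer, and multiplying $\omega$ by a power of $t$ makes it zero. Now $\lambda\cX_0=-\dv(\omega)$ has positive integer coefficients. These are at most one because $(\cX,\lambda\cX_0)$ is log canonical. So $\lambda\cX_0=D$.
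\end{proof}

\section{Topology of Milnor fibers}\label{sect:milnor}

In this section $(\cX,x)$ is a normal three-dimensional analytic germ, smooth outside $x$, and $0\neq t\in\fm_x$. Let $D$ be the reduced zero set of $t$, let $M=M_x$ be the Milnor fiber, and let $T$ be its monodromy. Let $L\supset L_0$ be the links of $\cX$ and $D$, and put
$$r=\text{number of branches of }D,\qquad b=b_1(L_0).$$
Cohomology has rational coefficients. As $M$ is a Stein surface, $H^k(M)=0$ for $k>2$. We write $\psi$ and $\phi$ for the nearby and vanishing cycles of the constant sheaf; see \cite[Ch.~4--6]{Dimca}. A subscript $1$ denotes the summand on which $T$ is unipotent.

\subsection{Lefschetz numbers}
Let $\rho:\cX'\ra\cX$ be a log resolution of $(\cX,D)$ that is an isomorphism outside $D$. Let $E^\circ\subset\rho^{-1}(D)$ be the locus where $t\circ\rho$ is smooth. A'Campo's formula \cite{AC73,AC75} reads
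$$\Lambda_x:=\sum_k(-1)^k\tr(T|H^k(M))=\chi(E^\circ\cap\rho^{-1}(x)).$$
Every point of $E^\circ$ lies on a local section of $t\circ\rho$, so
\begin{equation}\label{eq:section}
\Lambda_x\neq0\ \Longrightarrow\ t\text{ has a section through }x\ \Longrightarrow\ t\notin\fm_x^2.
\end{equation}
For a proper family of K3 surfaces, the global form of the formula is
\begin{equation}\label{eq:global}
2+\tr(T|H^2)=\chi(E^\circ).
\end{equation}
This holds over $R$ as well \cite[2.6.2]{Nic}.

\subsection{Betti numbers}
The Milnor fibration gives the Wang sequence
$$H^{k-1}(M)\xrightarrow{T-1}H^{k-1}(M)\ra H^k(L\setminus L_0)\ra H^k(M)\xrightarrow{T-1}H^k(M),$$
and duality on the five-manifold $L$ gives $H^k(L\setminus L_0)\simeq H_{5-k}(L,L_0)$.

\begin{lemm}\label{lemm:H2}
If $L$ is a rational homology sphere then
$$b\le\dim H^2(M)_1\le 2b.$$
\end{lemm}
\begin{proof}
Put $N=T-1$. We have
$$\coker(N|H^2(M))\simeq H^3(L\setminus L_0)\simeq H_2(L,L_0)\simeq H_1(L_0),$$
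so $H^2(M)_1$ has exactly $b$ Jordan blocks. It remains to see that $N^2$ vanishes on it.

The hypothesis makes $\bQ_{\cX}[3]$ self-dual and perverse, and a direct summand of $R\rho_*\bQ_{\cX'}[3]$. On $\cX'$, the complex $\psi_1$ has at most three cohomology sheaves, each killed by $N$. Thus $N^3=0$ on $\psi_1$, first on $\cX'$ and then on $\cX$. The map of perverse sheaves $\mathrm{can}:\psi_1[2]\ra\phi_1[2]$ is surjective, because $\bQ_D[2]$ has no perverse cohomology in positive degrees. By duality, $\mathrm{var}:\phi_1[2]\ra\psi_1[2]$ is injective. Since $\mathrm{var}\circ N^2\circ\mathrm{can}=N^3=0$, we get $N^2=0$ on $\phi_1$, hence on its stalk cohomology $H^2(M)_1$.
\end{proof}

The next two lemmas assume:
\begin{itemize}
\item[$(*)$] $\cX$ embeds in $\bC^4$, the divisor of $t$ is reduced, and $D$ has normal crossings outside $x$.
\end{itemize}
After shrinking $\cX$, the singularities of $D\setminus\{x\}$ then form a smooth double curve $C$, possibly empty.

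\begin{lemm}\label{lemm:H1}
Under $(*)$, $M$ is connected and $b_1(M)\le r-1$.
\end{lemm}
\begin{proof}
As $\cX$ is a hypersurface, $\phi[2]$ is perverse. It is supported on $C\cup\{x\}$. The support condition shows that $M$ is connected. The cosupport condition shows that $H^1(M)$ injects into $H^0(C,\mathcal H^1\phi)$. Along $C$ we have $t=uv$ in local coordinates, so $T$ is trivial on this last group. The Wang sequence now gives
$$1+b_1(M)=b_1(L\setminus L_0)=\dim H_4(L,L_0).$$
The link $L$ is simply connected \cite[Th.~5.2]{Milnor}, so $H_4(L)=0$ and $H_4(L,L_0)$ injects into $H_3(L_0)=\bQ^r$.
\end{proof}

\subsection{Comparison with a smooth total space}

\begin{lemm}\label{lemm:compare}
Assume $(*)$ and $t\notin\fm_x^2$. Then $D$ is isomorphic to the divisor of a function $f$ on $(\bC^3,0)$ whose Milnor fiber $M_f$ satisfies $\chi(M_f)\le\chi(M)$.
\end{lemm}
\begin{proof}
Using $t$ as a coordinate on $\bC^4$, write $\cX$ as the member $\epsilon=0$ of a family
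$$\cX^\epsilon=\{g(z)+t\,(h(z,t)+\epsilon)=0\}\subset\bC^3\times\bC.$$
All members have special fiber $D=\{g=0\}$. Fix a closed Milnor ball $B\subset\bC^3$ for $D$ and $C$. For small $t\neq0$ and small $\epsilon$, let $V_{t,\epsilon}\subset B$ be the fiber of $\cX^\epsilon$ over $t$.

These fibers are smooth near $\partial B$ and transverse to it. This is clear near smooth points of $D$. Near a point of $C\cap\partial B$ we have $g=uv$, and $h$ is a unit because $\cX$ is smooth there. Thus $|t|$ is comparable to $|uv|$ on $V_{t,\epsilon}$, and every limit of tangent planes at that point contains the tangent line to $C$, which is transverse to $\partial B$.

It follows that the singular $V_{t,\epsilon}$ correspond to a proper analytic set of parameters. Its complement is connected, so by Ehresmann's theorem all smooth $V_{t,\epsilon}$ have Euler characteristic $\chi(M)$.

Fix a general small $\epsilon$. By Sard's theorem $\cX^\epsilon\setminus D$ is smooth, hence so is $V_{t,\epsilon}$ for $0<|t|\ll|\epsilon|$. Its Euler characteristic is the integral over $D\cap B$, with respect to $\chi_c$, of the Euler characteristics of the Milnor fibers of $t$ on $\cX^\epsilon$. The contributions are as follows.
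\begin{itemize}
\item Near the origin $\cX^\epsilon$ is a graph $t=f(z)$, where $f$ is a unit times $g$. The origin contributes $\chi(M_f)$.
\item The smooth part of $(D\cap B)\setminus\{0\}$ is a product with a half-open interval, so it contributes zero.
\item At a point of $C$, the Morse lemma with parameters gives an equation $uv=k(w,t)$. Projecting to $w$ shows that the Euler characteristic of the Milnor fiber is the number of nearby zeros of $k(\cdot,t)$. This is nonnegative, and vanishes except at the finitely many points where $h+\epsilon=0$.\qedhere
\end{itemize}
\end{proof}

\section{Geometric case: families over complex curves}\label{sect:geom}

\begin{defi}\label{defi:deg}
A {\em unipotent degeneration of multiplicity $m$} is a morphism from a compact Moishezon terminal threefold $\cX$ onto a smooth pointed curve, with local parameter $t$ at the marked point $0$, such that
\begin{itemize}
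\item $\cX\setminus\cX_0$ is smooth, the general fiber is a K3 surface, and the monodromy about $0$ is unipotent;
\item $\cX_0=mD$, where $D$ is reduced and $(\cX,D)$ is log canonical;
\item $K_{\cX}+D$ is Cartier, with trivial restriction to $D$.
\end{itemize}
\end{defi}
These conditions are preserved by small modifications. Since reduced log canonical curves on a smooth surface are nodal, $D$ has normal crossings outside a finite set. It is Cohen--Macaulay \cite[Cor.~5.25]{KM}, so $\omega_D\simeq\cO_{\cX}(K_{\cX}+D)|_D$ is trivial.

\subsection{Local monodromy}

\begin{lemm}\label{lemm:local}
In a unipotent degeneration of multiplicity $m$, the operator $T^m$ is unipotent on $H^*(M_x)$ for every $x\in D$.
\end{lemm}
\begin{proof}
Let $\psi'$ be the summand of $\psi$ on which $T^m-1$ is invertible. Outside a finite set, $t$ is locally $u^m$ or $(uv)^m$, so $\psi'$ has finite support. Its hypercohomology is therefore the direct sum of its stalks. But this hypercohomology is the part of the cohomology of the general fiber on which $T^m-1$ is invertible, which is zero.
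\end{proof}

\subsection{Reduced fibers}

\begin{prop}\label{prop:nc}
Let $\cX$ be a unipotent degeneration of multiplicity one whose germs are analytically $\bQ$-factorial. Then $\cX$ is smooth and $D$ has normal crossings.
\end{prop}
\begin{proof}
Fix $x\in D$. Here $K_{\cX}$ is Cartier, so (T1) shows that $(*)$ holds and that $t$ factors as $t_1\cdots t_r$, with one factor for each branch. By (T3) and Lemmas~\ref{lemm:H2}, \ref{lemm:H1}, and~\ref{lemm:local},
\begin{equation}\label{eq:betti}
\begin{gathered}
\Lambda_x=\chi(M)=1-b_1(M)+b_2(M),\\
b_1(M)\le r-1,\qquad b\le b_2(M)\le 2b.
\end{gathered}
\end{equation}

Suppose first that $r=1$. Then $\Lambda_x>0$, so $t\notin\fm_x^2$ by (\ref{eq:section}). Take $f$ as in Lemma~\ref{lemm:compare}. By Lemma~\ref{lemm:H1}, both $M$ and $M_f$ are connected with $b_1=0$, so
$$b_2(M_f)\le b_2(M)\le 2b.$$
If $D$ were singular at $x$, then (\ref{eq:section}) applied to $f$ would give $\tr(T|H^2(M_f))=-1$. The eigenvalues are roots of unity, and by Lemma~\ref{lemm:H2} at least $b$ of them equal $1$. There would then be at least $b+1$ others, contradicting the bound. So the Cartier divisor $D$ is smooth at $x$, and hence so is $\cX$.

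Now suppose $r\ge2$. The curve $\Sigma=\{t_1=t_2=0\}$ is a generically reduced complete intersection, hence reduced. Let $\eta$ generate $\omega_{\cX}$. Since $(\cX,D)$ is log canonical, $\eta/t$ has logarithmic poles on a log resolution. Its double residue along $\Sigma$ therefore has at most simple poles on the normalization of $\Sigma$. This residue is
$$\eta_\Sigma/(t_3\cdots t_r),$$
where $\eta_\Sigma$ generates $\omega_\Sigma$. The polar divisor of $\eta_\Sigma$ is the conductor. If $\Sigma$ is singular, it has order at least one on each branch, and at least two if there is only one branch.

If $r\ge3$, we conclude that $\Sigma$ is smooth, that $r=3$, and that $t_3$ is a parameter on $\Sigma$. Thus $t_1,t_2,t_3$ are coordinates on $\cX$.

If $r=2$, then $\Lambda_x=0$ by (\ref{eq:section}), and (\ref{eq:betti}) forces $b_2(M)=b=0$. By Mayer--Vietoris, the links of the two branches of $D$ have connected intersection. So $\Sigma$ has one branch and is therefore smooth. Thus $\cX$ is smooth, with $t_1,t_2$ part of a system of coordinates.
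\end{proof}

\subsection{Multiple fibers}
We recall the Gorenstein semi-log-canonical surface germs \cite[Th.~4.21]{KSB}. For those embedded in $\bC^3$, the multiplicity is at most three, and the invariants $r$ and $b$ are:
$$\begin{array}{l|cc}
 & r & b\\ \hline
\text{smooth point, rational double point, pinch point} & 1 & 0\\
\text{double normal crossing} & 2 & 0\\
\text{simple elliptic} & 1 & 2\\
\text{cusp} & 1 & 1\\
\text{degenerate cusp} & \le3 & 1
\end{array}$$
The last three links are a nontrivial circle bundle over a torus, a hyperbolic torus bundle over a circle, and a cycle of lens spaces glued along circles. We need only that
\begin{equation}\label{eq:five}
r+2b\le5.
\end{equation}

\begin{prop}\label{prop:reduced}
Every unipotent degeneration has multiplicity one.
\end{prop}
\begin{proof}
Suppose a prime $p$ divides $m$. Pull back along a cover with ramification index $m/p$ over $0$, normalize, and resolve away from the marked fiber. Along that fiber the resulting map to $\cX$ is \'etale outside a finite set. By \cite[Prop.~5.20]{KM} we get a unipotent degeneration of multiplicity $p$. So assume $m=p$ and, by (T2), that all germs of $\cX$ are analytically $\bQ$-factorial.

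Since $K_{\cX}+D$ and $pD$ are Cartier, each non-Gorenstein point $x$ has index $p$. Let $n_x$ be the size of its basket. We have $D\cdot c_2(\cX)=24/p$, and $\chi(\cO_D)\le h^0(\cO_D)+h^0(\omega_D)=2$. Then (T5) gives
\begin{equation}\label{eq:eight}
\sum_x n_x\le\frac{24-24/p}{p-1/p}=\frac{24}{p+1}\le8.
\end{equation}
At the other points of $D$, the function $t$ is a $p$th power, so no section passes through them. Hence (\ref{eq:global}) becomes $24=\sum_x\Lambda_x$, summed over the non-Gorenstein points. We claim that
$$\Lambda_x\le\tfrac52\,n_x.$$
Together with (\ref{eq:eight}), this gives the contradiction $24\le20$.

The index-one cover $(\cY,y)\ra(\cX,x)$ is obtained by adjoining $s=t^{1/p}$ and normalizing. It satisfies $(*)$ with respect to $s$, and the Milnor fiber of $s$ is $M=M_x$. We may assume $\Lambda_x\neq0$. A section of $t$ through $x$ then lifts, after the substitution $t=s^p$, to a section of $s$ through $y$. Thus $s\notin\fm_y^2$.

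If $n_x=1$, then $\cY$ is smooth, $M$ is contractible, and $\Lambda_x=1$.

If $n_x\ge2$, it suffices to show $\Lambda_x\le5$. The surface $D'=\{s=0\}$ embeds in $\bC^3$ and is semi-log-canonical by adjunction. Let $r'$ and $b'$ be its invariants. As $D$ is a finite quotient of $D'$, we have $b\le b'$. By Lemma~\ref{lemm:local}, the eigenvalues of $T$ on $H^2(M)$ other than $1$ are primitive $p$th roots of unity. They occur in full Galois orbits, each with sum $-1$. So (T3), Lemmas~\ref{lemm:H2} and~\ref{lemm:H1}, and (\ref{eq:five}) give
\[\Lambda_x\le1+b_1(M)+\dim H^2(M)_1\le r'+2b'\le5.\qedhere\]
\end{proof}

\section{Kulikov models over Laurent series}\label{sect:formal}

We deduce Theorem~\ref{theo:main} by a standard approximation argument; compare \cite[\S4.2]{NX}. It uses three general results.
\begin{itemize}
\item A $\bC[t]$-homomorphism from a finitely generated algebra to $R$ agrees, modulo any given $t^N$, with one to the henselization of $\bC[t]$ at $0$ \cite[Th.~1.10]{Artin69}.
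\item Let $A$ be a finitely generated $R$-algebra with smooth generic fiber. There is an $N$ such that, for every flat $t$-adically complete $R$-algebra $A'$, each $R$-homomorphism $A\ra A'/t^N$ agrees modulo $t$ with one to $A'$ \cite[Lemme~1]{Elkik}.
\item For algebraic spaces of finite type over $R$, every formal modification of the completion along a closed subset is induced by a proper modification that is an isomorphism off this subset \cite[Th.~3.2]{Artin70}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
On a Kulikov model, the monodromy acts trivially on the cohomology sheaves of the nearby cycles. It is therefore unipotent on the cohomology of $X$.

Conversely, suppose $T$ is unipotent. Let $\cX$ be any minimal model, and write $\cX_0=mD$ as in Proposition~\ref{prop:lc}. Choose a projective log resolution $\cX'\ra\cX$ that is an isomorphism over $F$.

Spread these data out over a finitely generated $\bC[t]$-subalgebra of $R$ and apply the first result, with $N\ge2$. We obtain flat projective families $\cW'\ra\cW$ over a smooth pointed curve with local parameter $t$. They agree with $\cX'\ra\cX$ modulo $t^N$, and away from $t=0$ they are the same smooth family of K3 surfaces. The threefold $\cW'$ is smooth and has the same special fiber as $\cX'$. By (\ref{eq:global}), its monodromy on $H^2$ has trace $22$. The $22$ eigenvalues are roots of unity, so this monodromy is unipotent.

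Take $N$ large enough for the second result to apply to a finite affine cover of $\cX$. A homomorphism of flat complete $R$-algebras that is bijective modulo $t$ is bijective. Hence there are $R$-isomorphisms
\begin{equation}\label{eq:formal}
\widehat\cO_{\cX,x}\simeq\widehat\cO_{\cW,x}
\end{equation}
at all closed points $x$ of $D$. It follows that $\cW$ is terminal, $\cW_0=mD$, the pair $(\cW,D)$ is log canonical, and $K_{\cW}+D$ is Cartier. The restriction of $K_{\cW}+D$ to $D$ is $\omega_D$, which is trivial by Proposition~\ref{prop:lc}. After compactifying and resolving away from $D$, we may regard $\cW$ as a unipotent degeneration.

Proposition~\ref{prop:reduced} gives $m=1$, whence $K_{\cX}\sim-\cX_0\sim0$. By (T2) and Proposition~\ref{prop:nc}, there is a small resolution $\cZ\ra\cW$ whose special fiber is reduced with normal crossings. Being Moishezon, $\cZ$ is an algebraic space \cite[Th.~7.3]{Artin70}.

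Complete $\cZ$ along its fibers over the finitely many singular points of $\cW$. Via (\ref{eq:formal}) and the third result, these completions define a small proper modification $\widetilde\cX\ra\cX$. Its complete local rings along the special fiber are $R$-isomorphic to those of $\cZ$. So $\widetilde\cX$ is regular with reduced normal crossings fiber, and $K_{\widetilde\cX}\sim0$ by smallness. It is a Kulikov model of $X$.
\end{proof}

\section*{Appendix: Derived equivalence}

A derived equivalence of K3 surfaces identifies their $\ell$-adic Mukai lattices as Galois modules. As in \cite{HT}, Theorem~\ref{theo:main} yields:

\begin{coro}
For K3 surfaces over $\bC((t))$, the existence of a Kulikov model depends only on the derived category.
\end{coro}

Now let $X$ be a K3 surface over an arbitrary field $k$, with separable closure $k^s$ and absolute Galois group $G$. Its {\em index} $\ind(X)$ is the greatest common divisor of the degrees of its closed points. The derived invariance of the index is proved in \cite[\S1]{HT} using moduli of sheaves and spherical twists. It can also be read off from the numerical Grothendieck group $N(X)$ of $X_{k^s}$.

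\begin{prop}
The index of $X$ is the exponent of the group
$$A(X)=\coker\big(K_0(X)\ra N(X)^G\big).$$
In particular, K3 surfaces that are derived equivalent over $k$ have the same index.
\end{prop}
\begin{proof}
Rank, determinant, and Euler characteristic identify $N(X)$ with $\bZ\oplus\Pic(X_{k^s})\oplus\bZ$. Thus $N(X)^G$ is generated by the point class $e=(0,0,1)$ and the classes $[\mathcal L]$ with $\mathcal L\in\Pic(X_{k^s})^G$.

A closed point $P$ of degree $n$ has class $ne$. Since $X_{k(P)}$ has a rational point, each such $\mathcal L$ is represented by a line bundle on $X_{k(P)}$, whose direct image on $X$ has class $n[\mathcal L]$. So $n$ annihilates $A(X)$, and therefore $\ind(X)$ does too. Conversely, if $de$ is the class of some $E\in K_0(X)$, Riemann--Roch gives $d=-\deg c_2(E)$, a multiple of $\ind(X)$.

An equivalence $D^b(X)\simeq D^b(Y)$ over $k$ has a Fourier--Mukai kernel defined over $k$ \cite{Orlov}. It induces a $G$-equivariant isomorphism $N(X)\simeq N(Y)$ compatible with $K_0(X)\simeq K_0(Y)$. Hence $A(X)\simeq A(Y)$.
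\end{proof}

\end{document}
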